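\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}\newcommand{\C}{\mathbb{C}}\newcommand{\Z}{\mathbb{Z}}\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathcal{N}}\newcommand{\M}{\mathcal{M}}\newcommand{\E}{\mathcal{E}}
\newcommand{\ii}{\mathrm{i}}\newcommand{\p}{\partial}\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}\newcommand{\ld}{\lambda}\newcommand{\w}{\mathbf{w}}\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\sinc}{sinc}\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Finite time blow-up from arbitrarily small data for the Schr\"odinger flow on a ball in $\R^3$}
\author{Claude}
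\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that small data global regularity, which holds for the Schr\"odinger flow from $\R^3$ into every compact K\"ahler manifold, fails for the initial-Neumann boundary value problem on the unit ball. There are K\"ahler metrics on a complex torus, arbitrarily $C^\infty$-close to the flat one, for which a constant map is a $C^\infty$ limit of initial data that blow up in finite time. The solutions stay uniformly close to the constant, and every Sobolev norm above the energy diverges. The proof combines a linear equation for the K\"ahler potential, a slow resonant excitation of high modes, and an energy cascade along the tribonacci numbers.
\end{abstract}
\maketitle

\section{Introduction}
Let $\Omega$ be a smooth bounded domain and $(\N,J,h)$ a compact K\"ahler manifold. We study the life span of regular solutions to
\begin{equation}\label{SF}
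\begin{cases}
\p_tu=J(u)\tau(u), & (x,t)\in\Omega\times[0,T),\\
\p u/\p\nu=0, & (x,t)\in\p\Omega\times[0,T),\\
u(\cdot,0)=u_0:\Omega\to\N,
\end{cases}
\end{equation}
where $\tau(u)$ is the tension field. The flow conserves the Dirichlet energy $\E$, whose minimizers are the constant maps. We ask whether data close to a constant give global regular solutions.

\subsection{Definitions and Background}
For $\N=\mathbb S^2$ the equation is the undamped Landau--Lifshitz equation $\p_tu=u\times\Delta u$. Ding and Wang \cite{DW} developed the local theory on closed manifolds and on $\R^d$. Chen and Wang \cite{CW} solved \eqref{SF} locally in $H^3$ for $\Omega\subset\R^3$ and $\N=\mathbb S^2$; see also \cite{CW2,CW3}.

On $\R^d$, small solutions disperse and are global. For $\mathbb S^2$ this goes back to Sulem, Sulem and Bardos \cite{SSB}, and Bejenaru, Ionescu, Kenig and Tataru \cite{BIKT} proved it with smallness in the critical Sobolev norm. Li \cite{Li} extended their theorem to every compact K\"ahler target. On the circle, smooth solutions are global for all such targets \cite{WZ}. On compact domains of higher dimension the general theory is local in time; see \cite{TZ} for recent progress. The singular solutions of \cite{MRR,Pe,JXYZ} live on $\R^2$ and concentrate a harmonic sphere, so they are far from constant.

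In a bounded domain waves cannot escape, and a weak nonlinearity has unlimited time to act. For cubic Schr\"odinger equations this can produce large but finite growth of Sobolev norms \cite{CKSTT}, or growth in infinite time \cite{HPTV}. The strongest form of such weak turbulence is the formation of a singularity from arbitrarily small data. It was observed numerically in anti-de Sitter space \cite{BR}. Moschidis \cite{Mo} proved the formation of trapped surfaces for the Einstein--Vlasov system there, with smallness in a scale invariant norm of low regularity. We know of no earlier equation of Schr\"odinger type for which an energy minimizer is a $C^\infty$ limit of data that blow up in finite time.

\subsection{Strategy and Main Results}
From now on $\Omega=B$ is the unit ball of $\R^3$.

\begin{thm}\label{thm1}
Let $(\N,J,h_0)$ be a compact K\"ahler manifold of complex dimension at least $32$ which is flat near a point $p$, for instance a flat complex torus. Every $C^\infty$-neighborhood of $h_0$ contains a K\"ahler metric $h$, in the same K\"ahler class, with the following property. There are times $T_m<\infty$ and radial solutions $u_m\in C^\infty(\bar B\times[0,T_m),\N)$ of \eqref{SF} such that
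\begin{itemize}
\item[$(1)$] $u_m(\cdot,0)\to p$ in $C^\infty(\bar B)$ and $\sup_{x,t}d(u_m(x,t),p)\to0$ as $m\to\infty$;
\item[$(2)$] $\|u_m(t)\|_{H^s(B)}\to\infty$ as $t\uparrow T_m$, for every $s>1$;
\item[$(3)$] as $t\uparrow T_m$, $u_m(t)$ converges to a smooth map weakly, but not strongly, in $H^1(B)$.
\end{itemize}
Moreover, $u_m$ is the only solution in $L^\infty_{loc}([0,T_m),H^3)$ with its initial value.
\end{thm}

\begin{cor}\label{cor}
On any compact K\"ahler manifold of complex dimension at least $32$, the metrics for which such solutions exist are $C^1$-dense in each K\"ahler class.
\end{cor}

\begin{rem}\
\begin{enumerate}
\item For the same targets, small data on $\R^3$ are global by \cite{Li}. The singularity is thus caused by confinement.
\item For the flat torus, \eqref{SF} is the linear Schr\"odinger equation. The metric $h$ agrees with $h_0$ to infinite order at $p$, so no Taylor expansion at $p$ detects the instability.
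\item The solutions are smooth up to the boundary, so the data satisfy all compatibility conditions. We have not tried to optimize the number $32$.
\end{enumerate}
\end{rem}

The theorem follows from a local statement.

\begin{prop}\label{main}
There are constants $C_l$, $l\ge0$, with the following property. Let $0<\ep<1/(2C_0)$, $\delta>0$ and $L\ge2$, with $\delta$ small. Then there are a smooth real function $\psi$ on $\C^{32}$ with $\|\psi\|_{C^L(|z|\le1)}<\delta$, and a smooth radial Schr\"odinger flow
\[Z=(Z',Z''):\bar B\times(-\infty,0)\to\C^{26}\times\C^6\]
for the K\"ahler potential $|z|^2+\psi$, satisfying the Neumann condition, such that
\begin{itemize}
\item[$(a)$] $|Z|\le C_0\ep$ everywhere, and $\|Z(t)\|_{C^l}\le C_l\ep$ for all $l$ when $-t$ is large;
\item[$(b)$] $Z'$ is smooth up to $t=0$, while $\|Z''(t)\|_{L^2}\to0$ and $\|\nabla Z''(t)\|_{L^2}$ tends to a positive limit as $t\uparrow0$.
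\end{itemize}
\end{prop}

The proof has three parts. First, we choose $Z$ and solve for $\psi$. The equation is linear in $\psi$, and its only obstructions are the balance laws for action, energy and dilation.

Secondly, a few modes of very high frequency are excited by a very slow resonance with a low mode. This takes a long time, but it needs only a small potential.

Thirdly, the energy is passed to higher and higher modes. A radial eigenfunction of wave number $k$ and energy $\ep^2$ has size about $\ep$ on the ball of radius $1/k$, whatever $k$ is, and the wave returns there about $k$ times per unit time. A potential of size about $k^{-1/2}$ can therefore move its energy quickly, and these sizes are summable in $C^\infty$. To empty the old modes completely, their phases must be integer combinations of the phases of the new ones. This is why we use the powers of a Pisot unit as wave numbers.

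The idea of choosing the solution before the nonlinearity, subject only to the conservation laws, is due to Tao \cite{Ta}, who used it for large self-similar solutions of Schr\"odinger systems. Blow-up through a staged transfer of energy is modelled on \cite{Ta2}. Making frequencies commensurable, and then drifting along the resonance under a much smaller perturbation, is the method of Anosov and Katok \cite{AK}; see \cite{Do,Fa} for elliptic equilibria.

\subsection{A Related Problem}
Our metrics are built for the purpose, and the proof uses the focusing of waves at the center of the ball. We do not decide whether small data can blow up for the round sphere, or on a general domain. Theorem \ref{thm1} does show that a proof of global regularity on the ball could not apply to all K\"ahler targets, as Li's proof on $\R^3$ does.

\medskip
Section \ref{s2} fixes notation. Section \ref{s3} solves the equation for the potential. Sections \ref{s4} and \ref{s5} construct the excitation and the cascade. Section \ref{s6} proves the main results and uniqueness. The estimates for high modes are in Appendix \ref{app}.

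\section{Preliminary}\label{s2}
Write $\langle z,z'\rangle=\re\sum z^a\overline{z'^a}$, and let subscripts on $\psi$ denote complex derivatives. In holomorphic coordinates the flow is $\ii Z_t+\Delta Z+\Gamma(Z)(\nabla Z,\nabla Z)=0$. For the potential $|z|^2+\psi$ and a radial map, lowering the index gives
\begin{equation}\label{lin}
L_Z\psi=-F,\qquad F:=\ii Z_t+\Delta Z,\qquad (L_Z\psi)_d:=\psi_{a\bar d}(Z)F^a+\psi_{ab\bar d}(Z)Z_r^aZ_r^b .
\end{equation}
We call $F$ the \emph{residual} of $Z$. The operator $L_Z$ is linear. If $\psi$ depends only on some coordinates, then $L_Z\psi$ involves only those components of $Z$, and its other components vanish. Under complex affine changes of the target, $L_Z\psi$ transforms so that $\langle L_Z\psi,dZ\rangle$ is invariant.

\subsection{Profiles}
Let $\sinc x=\sin x/x$. The radial Neumann eigenvalues of $B$ are the numbers $k^2$ with $\tan k=k$. For $k>0$ we have $|\sinc k|=(1+k^2)^{-1/2}$, and $k=\frac\pi2x+O(1/x)$ with $x=3,5,7,\dots$.

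Fix a smooth cut-off $\chi$ equal to $0$ on $[0,\frac1{100}]$ and to $1$ on $[\frac1{50},\infty)$. For an eigenvalue $\ld_*=k^2$ and a scale $\Lambda\ge1$, put $\xi=\sqrt\ld$ and
\[
\Phi_{\ld_*}(r,\ld)=(1-\chi(\Lambda r))\frac{\sinc(\xi r)}{\sinc k}+\frac{\chi(\Lambda r)}r\Big(\cos\xi(1-r)-\frac{\sin\xi(1-r)}{\xi}\Big).
\]
This is an entire function of $\ld$ of order $1/2$, real for real $\ld$, with $\Phi(1,\ld)=1$ and $\Phi_r(1,\ld)=0$. The function $(\ld+\Delta)\Phi$ is supported in $\Lambda r\in[\frac1{100},\frac1{50}]$. At $\ld=\ld_*$, $\Phi$ is the eigenfunction, whatever $\Lambda$ is.

Let $a(t)$ be of Gevrey class $3/2$. As in Holmgren's classical construction for the heat equation, the series
\begin{equation}\label{series}
\Phi(r,\ii\p_t)a=\sum_{p\ge0}\frac1{p!}\p_\ld^p\Phi(r,\om)\,(\ii\p_t-\om)^pa
\end{equation}
converges with all derivatives and does not depend on the constant $\om$. It satisfies the Neumann condition, equals $a$ at $r=1$, and has residual supported in the above annulus. For $a=A(\kappa t)e^{-\ii\om t}$ it equals $e^{-\ii\om t}(A\Phi(r,\om)+O(\kappa))$, with all derivatives in $(r,\kappa t)$.

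We fix a function $\Theta:\R\to[0,1]$ of Gevrey class $3/2$, equal to $0$ on $(-\infty,\frac13]$ and to $1$ on $[\frac23,\infty)$.

\subsection{The frequencies of the cascade}
Let $\alpha\approx1.839$, $\beta$ and $\bar\beta$ be the roots of $x^3=x^2+x+1$. Then $|\beta|=\alpha^{-1/2}$, $2\re\beta=1-\alpha<0$ and $2\re\beta^2=3-\alpha^2<0$. The integers $x_j=\alpha^j+\beta^j+\bar\beta^j$ are $3,1,3,7,11,\dots$, and all are odd. So for large $j$ there is an eigenvalue $\ld_j=k_j^2$ with $k_j=\frac\pi2x_j+O(1/x_j)$. Put $\om_j=\frac{\pi^2}4\alpha^{2j}$ and $\zeta=\beta/\alpha$. Then
\begin{equation}\label{pisot}
\frac{\ld_j-\om_j}{\om_j}=4\re\zeta^j+O(\alpha^{-2j}),\qquad \ld_j-\om_j=O(k_j^{1/2}),\qquad \om_{j+3}=3\om_{j+2}+\om_{j+1}+\om_j .
\end{equation}
Since $\alpha^2$ is a cubic unit, any three consecutive $\om_j$ form a basis of the group generated by all of them.

\begin{lem}\label{numbers}
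There are $e_0,\dots,e_4>0$ with the following property. For large $j_0$ and all $\ell\ge j_0$ there are numbers $N_j^{(\ell)}$, zero unless $\ell\le j\le\ell+4$, such that
\[\sum_j\om_jN_j^{(\ell)}=\ep^2,\qquad\sum_j\beta^{2j}N_j^{(\ell)}=0,\qquad\sum_j\ld_jN_j^{(j_0)}=\ep^2,\]
and $\om_{\ell+l}N^{(\ell)}_{\ell+l}\to\ep^2e_l$ as $j_0\to\infty$, uniformly in $\ell$.
\end{lem}
\begin{proof}
The numbers $\zeta$ and $\zeta^2$ have negative real parts. Hence the real monic quartic with roots $\zeta,\bar\zeta,\zeta^2,\bar\zeta^2$ has positive coefficients. Let $e_l$ be these coefficients, normalized to have sum $1$. For $\ell>j_0$ take $N^{(\ell)}_{\ell+l}=\ep^2e_l/\om_{\ell+l}$.

For $\ell=j_0$ we use instead a vector $e'$ with $\sum e'_l=1$, $\sum e'_l\zeta^{2l}=0$ and, by \eqref{pisot},
\[\sum_l e_l'\big(\re(c\,\zeta^l)+o(1)\big)=0,\qquad c=(\zeta/|\zeta|)^{j_0}.\]
The vector $e$ satisfies these four real equations up to $o(1)$. They are independent, uniformly in $|c|=1$, because $1,\zeta,\bar\zeta,\zeta^2,\bar\zeta^2$ are distinct. So there is a solution $e'=e+o(1)$.
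\end{proof}

Let $\w_j\in\Z^3$ be the coordinates of $\om_j$ in a basis of three consecutive frequencies. The vector $\sum_j\w_jN_j$ is determined by the sums $\sum_j\alpha^{2j}N_j$ and $\sum_j\beta^{2j}N_j$, as one sees by taking Galois conjugates. Hence
\begin{equation}\label{action}
\sum_j\w_jN_j^{(\ell)}\quad\text{does not depend on }\ell .
\end{equation}

\section{Solving for the K\"ahler potential}\label{s3}
Let $I=[10^{-4},\frac1{30}]$, $I'=[4\cdot10^{-4},\frac1{40}]$ and $\Sigma=I\times\T^q\times[s_-,s_+]$, with coordinates $(y,\theta,s)$. A \emph{track} consists of a smooth map $Z:\Sigma\to\C^n$ and a vector field $T$ of the form
\[Z_j=e^{-\ii\w_j\cdot\theta}f_j(y,s),\quad\w_j\in\Z^q,\qquad T=\om(s)\cdot\p_\theta+v(s)\p_s,\quad\om(s)\ne0 .\]
We define $F$ and $L_Z$ by \eqref{lin}, with $y$ in place of $r$ and $T$ in place of $\p_t$. Along an integral curve of $T$ these are the previous objects. The track is \emph{admissible} if $Z$ is injective and its $q+2$ coordinate derivatives are everywhere linearly independent over $\C$. This is an open condition.

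A \emph{force} is a map with components $G_j=e^{-\ii\w_j\cdot\theta}g_j(y,s)$, supported in $y\in I'$. Its \emph{moments} are the following functions of $s$:
\[\M_\theta=\int\langle G,\p_\theta Z\rangle y^2dy,\qquad\M_s=\int\langle G,\p_sZ\rangle y^2dy,\qquad\M_y=\int\langle G,\p_yZ\rangle y^3dy .\]
We say that $G$ is \emph{balanced} by smooth functions $P(s)\in\R^q$ and $Q(s),R(s)\in\R$ if
\begin{equation}\label{bal}
\M_\theta=vP',\qquad\M_s=-\om\cdot P'-Q',\qquad\M_y=Q+3\om\cdot P+vR .
\end{equation}

\begin{lem}\label{ident}
Define tensors on $\Sigma$ by $\gamma(Y,Y')=\re(\psi_{a\bar b}\,YZ^a\,\overline{Y'Z^b})$ and $\fa=\frac12\im(\psi_a\,dZ^a)$. For every coordinate field $Y$,
\begin{equation}\label{star}
\langle L_Z\psi,YZ\rangle=d\fa(T,Y)+y^{-2}\p_y\big(y^2\gamma(\p_y,Y)\big)-\tfrac12Y\gamma(\p_y,\p_y).
\end{equation}
\end{lem}
\begin{proof}
We have $(L_Z\psi)_d=\ii\psi_{a\bar d}TZ^a+y^{-2}\p_y(y^2\psi_{a\bar d}Z^a_y)-\psi_{a\bar b\bar d}Z_y^a\overline{Z_y^b}$. Multiply by $\overline{YZ^d}$ and take real parts. The first term gives $-\im(\psi_{a\bar d}TZ^a\overline{YZ^d})=d\fa(T,Y)$. The product rule turns the other two into the remaining terms.
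\end{proof}

\begin{prop}\label{solve}
Let $(Z,T)$ be admissible, let $G$ be balanced by $(P,Q,R)$, and let $\rho>0$. Let $\mathcal S$ be the support in $s$ of $(G,P,Q,R)$. Then there is a real $\psi\in C_c^\infty(\C^n)$, supported within distance $\rho$ of $Z(I'\times\T^q\times\mathcal S)$, such that
\[L_Z\psi=G\quad\text{for } s_-+10^{-2}\le s\le s_+-10^{-2},\qquad\|\psi\|_{C^l}\le C\|(G,P,Q,R)\|_{C^{l+l_0}} .\]
Here $l_0$ is an absolute constant. For fixed $l$ and $\rho$, the constant $C$ is uniform on $C^\infty$-compact sets of admissible tracks.
\end{prop}
\begin{proof}
\emph{Step 1: The tangential equations.} Let $g=\langle G,dZ\rangle$, a one-form with coefficients independent of $\theta$. We find $\fa$ and $\gamma$, also independent of $\theta$, for which the right side of \eqref{star} equals $g(Y)$. Choose $\phi_0,\phi_1\in C_c^\infty(I')$ with $\int\phi_0y^2=1$, $\int\phi_1y^2=0$ and $\int\phi_1y^3=1$. Put
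\[\fa=\mathbf A\cdot d\theta+\tfrac13R\phi_0\,ds,\qquad\mathbf A=P\phi_0+c(s)\phi_1\om,\qquad\gamma(\p_y,\p_y)=2e .\]
The equations for $Y=\p_y,\p_\theta,\p_s$ are
\begin{align*}
y^{-4}\p_y(y^4e)&=g(\p_y)+\p_y(\fa(T)),\\
y^{-2}\p_y(y^2\gamma(\p_y,\p_\theta))&=g(\p_\theta)-v\,\p_s\mathbf A,\\
y^{-2}\p_y(y^2\gamma(\p_y,\p_s))&=g(\p_s)+\om\cdot\p_s\mathbf A+\p_se .
\end{align*}
The first has a solution supported in $I'$ if its right side has zero integral against $y^4dy$. The coefficient of $c$ in this integral is $-4|\om|^2\neq0$, so this condition determines $c(s)$. Integrating the first equation against $y^3dy$ then gives
\[\int e\,y^2dy=\M_y-3\om\cdot P-vR=Q .\]
By \eqref{bal}, the right sides of the other two equations now have zero integral against $y^2dy$. So they also have solutions supported in $I'$. We set the remaining components of $\gamma$ equal to zero.

\medskip
\noindent\emph{Step 2: Extension to the target.} Identify $\Sigma$ with its image. By admissibility, $E=\ii T\Sigma\oplus(T\Sigma+\ii T\Sigma)^\perp$ is a complement of $T\Sigma$. So $(x,w)\mapsto x+w$, $w\in E_x$, parametrizes a tube around $\Sigma$. A symmetric $l$-linear form $\Pi_l$ on $E$ defines the function $\psi_l=\Pi_l(w,\dots,w)/l!$ on the tube. Along $\Sigma$ its derivatives of order less than $l$ vanish, and $D^l\psi_l$ is $\Pi_l$, extended by zero on $T\Sigma$.

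For any $\psi$ and tangent vectors $X,X'$, the tensors of Lemma \ref{ident} are
\[\fa(X)=-\tfrac14D\psi(\ii X),\qquad\gamma(X,X')=\tfrac14\big(D^2\psi(X,X')+D^2\psi(\ii X,\ii X')\big).\]
So we can choose $\Pi_1$ to obtain the form $\fa$ of Step 1, and then $\Pi_2$ so that $\psi_1+\psi_2$ has the required $\gamma$. By \eqref{star}, the covector $b=\langle G-L_Z(\psi_1+\psi_2),\cdot\rangle$ then annihilates $T\Sigma$.

Let $X=Z_y$. Since $D^3\psi_3$ annihilates $X$, we have
\[\langle L_Z\psi_3,Y\rangle=-\tfrac18\Pi_3(\ii X,\ii X,Y)\quad\text{for all }Y\in\C^n .\]
Take a smooth section $\mu$ of $E^*$ with $\mu(\ii X)=1$, and put
\[\Pi_3=-8\big(\mu\otimes\mu\otimes b+\mu\otimes b\otimes\mu+b\otimes\mu\otimes\mu-2b(\ii X)\mu^{\otimes3}\big).\]
Then $L_Z(\psi_1+\psi_2+\psi_3)=G$.

Finally, multiply by a cut-off in $w$, and by a cut-off in $s$ vanishing near $s_\pm$. All steps are linear in the data and local in $s$, and they use a bounded number of derivatives. This gives the support property and the estimate.
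\end{proof}

We need three further facts about tracks.

\begin{lem}\label{adm}
Suppose that one component of $Z$ is a nonzero multiple of $s$. Suppose that a family of other components has the form $f_j=a_j(s)\varphi_j(y)$, with $a_j$ and the real functions $\varphi_j$ nowhere zero, and with $\varphi_j'$ nowhere zero for some $j$. Assume that the weights $\w_j$ of this family generate $\Z^q$, and that for no $y\in I$ is the vector $(\varphi_j'/\varphi_j)_j$ of the form $(\w_j\cdot\eta)_j$, $\eta\in\R^q$. Then the track is admissible.

The last assumption holds if $\varphi_j=\sinc(\xi_jy)$ with $0<\xi_j\le30$, and if for some index $*$ there is a relation $(\w_*,\xi_*^2)=\sum n_j(\w_j,\xi_j^2)$ with real $n_j>0$ and $\xi_j<\xi_*$.
\end{lem}
\begin{proof}
The first component determines $s$, a modulus then determines $y$, and the phases determine $\theta$. A complex relation among the derivatives cannot involve $\p_sZ$. By the last assumption it cannot involve $\p_yZ$, and so it is trivial. For the second statement, the product formula for the sine gives
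\begin{equation}\label{sinc}
-\xi^{-2}\,\p_y\log\sinc(\xi y)=\sum_{l\ge1}\frac{2y}{\pi^2l^2-\xi^2y^2},
\end{equation}
which is strictly increasing in $\xi$. Hence $-\varphi_*'/\varphi_*>-\sum n_j\varphi_j'/\varphi_j$.
\end{proof}

\begin{lem}\label{counter}
If $Z$ is an immersion, any smooth functions $\M_\theta,\M_s,\M_y$ are the moments of a force which depends linearly on them, is bounded by them in each $C^l$, and vanishes where they do.
\end{lem}
\begin{proof}
Take the tangent field $K$ with $\langle K,dZ\rangle=\phi_0(y)(\M_\theta\cdot d\theta+\M_s\,ds+\M_y\,dy/y)$.
\end{proof}

In the next lemma the radial variable is $r\in[0,1]$, and all integrals are against $r^2dr$. For a component $Z_j=e^{-\ii\w_j\cdot\theta}f_j(r,s)$ put
\begin{gather*}
M_j=\tfrac12\int|f_j|^2,\qquad E_j=\tfrac12\int|\p_rf_j|^2,\qquad N_j=\tfrac14|f_j(1,s)|^2,\\
D_j=\tfrac12\p_s\int r\im(\bar f_j\p_rf_j)+\tfrac32\int\im(\bar f_j\p_sf_j).
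\end{gather*}
For a real multiple of an eigenfunction with eigenvalue $\ld_*>0$ we have $M=N$, $E=\ld_*N$ and $D=0$.

\begin{lem}\label{flat}
Consider some components which are smooth on $\bar B$, satisfy the Neumann condition, and have $f_j(1,s)$ real up to a constant phase. Let $F$ be their residual. Suppose that $\mathbf n\in\R^q$ and that $E_0=\om(s)\cdot\mathbf n$ is constant. Then the moments of $-F$ satisfy \eqref{bal} with
\[P=\sum\w_jM_j-\mathbf n,\qquad Q=E_0-\sum E_j,\qquad vR=2\Big(E_0-\sum(\w_j\cdot\om)N_j\Big)-v\sum D_j .\]
\end{lem}
\begin{proof}
Apply \eqref{star} to one component with $\psi=|z|^2$, so that $L_Z\psi=F$, and integrate over $[0,1]$. The three moments of $F_j$ are
\[-v\w_jM_j',\qquad(\w_j\cdot\om)M_j'-E_j',\qquad E_j-3(\w_j\cdot\om)M_j+2(\w_j\cdot\om)N_j+vD_j .\]
The term with $N_j$ is the boundary term at $r=1$. Now sum over $j$.
\end{proof}

\section{Excitation of a high mode}\label{s4}
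Fix $\ep,\delta,L$ as in Proposition \ref{main}. We call a potential \emph{negligible} if its $C^L$ norm on the unit ball is less than $\delta/100$. In this section $\Lambda=1$, and $\mu_1<\mu_2$ are the first two positive radial eigenvalues; $59<\mu_2<60$.

\begin{lem}\label{ref}
For $\om$ close enough to $\mu_1$, the wave $U=\ep\Phi_{\mu_1}(r,\om)e^{-\ii\om t}$ solves \eqref{lin} in $\C$ with a negligible potential $\psi_U$.
\end{lem}
\begin{proof}
For $\om$ near $\mu_1$, the function $\varphi=|U|$ has negative derivative on $(0,\frac1{30}]$, and it does not take the same values again for larger $r$. Define $h(\varrho)$ by $h(0)=1$ and
\[(\log h)'(\varphi(r))=-2(\Delta\varphi+\om\varphi)/\varphi'^2\quad\text{for }r\in[\tfrac1{100},\tfrac1{50}],\]
with $h'=0$ elsewhere. Let $\psi_U$ be the smooth radial solution of $\psi_{z\bar z}=h(|z|)-1$ vanishing at $0$. Then \eqref{lin} holds, and $\psi_U\to0$ in $C^\infty_{loc}$ as $\om\to\mu_1$.
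\end{proof}

Choose coprime positive integers $p_1,p_2$ and put $\varpi_0=\mu_2/p_2$. We take $p_1\varpi_0$ so close to $\mu_1$ that Lemma \ref{ref} applies at all nearby frequencies. By \eqref{sinc} we can also arrange that, on $I$,
\begin{equation}\label{pilot}
p_2\,\p_r\log|\Phi_{\mu_1}(r,p_1\varpi_0)|\ne p_1\,\p_r\log|\Phi_{\mu_2}(r,\mu_2)| .
\end{equation}
The integers $p_1,p_2$ are now fixed. For $\varpi$ near $\varpi_0$ and small $\kappa>0$, define
\begin{equation}\label{UWS}
U=\ep\Phi_{\mu_1}(r,p_1\varpi)e^{-\ii p_1\varpi t},\quad W=\Phi_{\mu_2}(r,\ii\p_t)\big[A_We^{-\ii p_2\varpi t}\big],\quad S=\ep e^{\kappa t}\Phi_0(r,\ii\kappa).
\end{equation}
The wave $U$ marks the position, $W$ is a reservoir of energy, and $S$ is a clock.

\begin{prop}\label{load}
There are $\kappa_0>0$, as small as we like, and $\ld_0$ such that the following holds for $t<0$.
\begin{itemize}
\item[$(1)$] With $\varpi=\varpi_0$, $A_W=\ep$ and $\kappa=\kappa_0$, the map $(U,W,S)$ solves \eqref{lin} with a sum of two negligible potentials. We call it the \emph{timer}.
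\item[$(2)$] Let $\ld\ge\ld_0$ be a radial eigenvalue, let $0<A\le3\ep\ld^{-1/2}$, and let $\kappa$ be small, depending on $\ld$. Put
\[X=\Phi_\ld(r,\ii\p_t)\big[A\,\Theta(\kappa t+2)e^{-\ii\ld t}\big].\]
For suitable $\varpi$ and $A_W$, the map $(U,W,S,X)$ solves \eqref{lin} with a sum of three negligible potentials. For $t\ge-1$, this sum is independent of the last variable near $(U,W,S)(r,t)$.
\end{itemize}
\end{prop}
Thus $X$ vanishes for $t\le-2/\kappa$ and is a free eigenmode for $t\ge-1/\kappa$.

\begin{proof}
We prove (2). The proof of (1) is the same with $X$ omitted. Let $p$ be the integer nearest to $\ld/\varpi_0$ and put $\varpi=\ld/p$. Then $\varpi-\varpi_0=O(1/\ld)$. With $A_X=A\Theta(\kappa t+2)$, define $A_W>0$ by
\begin{equation}\label{budget}
p_2\varpi A_W^2+\ld A_X^2=p_2\varpi\ep^2 .
\end{equation}
Then $\ep/2\le A_W\le\ep$.

Use the variables $y=r$, $\theta=\varpi t$ and $s=e^{\kappa t}$, so that $T=\varpi\p_\theta+\kappa s\p_s$. The formulas extend to $s\in[-1,2]$, because near $s=0$ the clock is linear in $s$ and the other components do not depend on $s$. We obtain a \emph{coarse} track $(U,W,S)$ with weights $(p_1,p_2,0)$, and a \emph{fine} track $(U,W,S,X)$, where $X$ has weight $p$.

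Let $\ld\to\infty$, with $\kappa\to0$ fast enough. The coarse tracks then approach a compact set of tracks which are admissible by Lemma \ref{adm} and \eqref{pilot}. So Proposition \ref{solve} applies to them with constants independent of $\ld$ and $\kappa$. The fine tracks are admissible too, with constants that depend on $\ld$ but not on $\kappa$.

The residual of $U$ is removed by $\psi_U$. Apply Lemma \ref{flat} to $W,S,X$ with $E_0=p_2\varpi\ep^2/4$ and $\mathbf n=E_0/\varpi$. By \eqref{budget}, $-(F_W,F_S,F_X)$ is balanced by
\[P=p_2(M_W-N_W)+p(M_X-N_X),\qquad Q=E_0-E_W-E_S-E_X,\qquad R=-D_W-D_S-D_X .\]
At $\kappa=0$ all profiles are real, $S$ does not depend on $r$, and $X$ is an eigenfunction. The frequency of $W$ differs from $\mu_2$ by $O(1/\ld)$. Hence, in every $C^l$,
\[F_W,\ F_S,\ P,\ Q,\ R=O(1/\ld)+O_\ld(\kappa),\qquad F_X=O_\ld(\kappa).\]

By Lemma \ref{counter} there is a force $K=O_\ld(\kappa)$ on the coarse track with the same moments as $F_X$. We split
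\[-(F_W,F_S,F_X)=(K-F_X)+(-F_W-F_S-K).\]
The first force has zero moments and is supported in $e^{-2}\le s\le e^{-1}$. Proposition \ref{solve} on the fine track gives a potential of size $O_\ld(\kappa)$ for it. The second force lives on the coarse track and is balanced by $(P,Q,R)$. Its potential has size $O(1/\ld)+O_\ld(\kappa)$. Both are negligible if we take first $\ld$ large and then $\kappa$ small.

It remains to check \eqref{lin} at the radii $r\notin I$, where the forces vanish. The values of $|U|$ there stay away from its values on $I'$. So for small $\rho$ these points are mapped outside the supports of the two potentials. Likewise, for $t\ge-1$ the clock is close to $\ep$, which is outside the support of the fine potential. This proves the last assertion.
\end{proof}

\section{The cascade}\label{s5}
We now prove Proposition \ref{main}. Fix the timer of Proposition \ref{load}, and from now on let $S$ denote its clock. For $r\le\frac1{100}$ it has zero residual, and
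\begin{equation}\label{clock}
S=c(t)(1+O(r^2)),\qquad c(t)=\ep e^{\kappa_0t}.
\end{equation}
Let $j_0$ be large. Constants may depend on the timer but not on $j_0$.

\medskip
\noindent\emph{Step 1: The map.} Put $\sigma=-1/t$, so that $\sigma\to\infty$ as $t\uparrow0$. Let $N_j^0=N_j^{(j_0)}$ for $\sigma\le j_0$. For $\sigma\in[\ell,\ell+1]$ with $\ell\ge j_0$, let
\[N_j^0=N_j^{(\ell)}\cos^2\big(\tfrac\pi2\Theta(\sigma-\ell)\big)+N_j^{(\ell+1)}\sin^2\big(\tfrac\pi2\Theta(\sigma-\ell)\big).\]
Define frequencies and phases by
\[\tilde\om_j=\ld_j+\Theta(\sigma-j_0+1)(\om_j-\ld_j),\qquad\dot\vartheta_j=\tilde\om_j,\qquad\vartheta_j=\ld_jt\ \text{ for }\sigma\le j_0-1 .\]
By Lemma \ref{numbers}, $\sum_j\tilde\om_jN_j^0=\ep^2$ at all times. With $\Lambda=k_j$, put
\begin{equation}\label{modes}
N_j=\Big(1-\frac1{24\ep^2}\sum_{j'}\ddot N_{j'}^0\Big)N_j^0,\qquad X_j=\Phi_{\ld_j}(r,\ii\p_t)\big[2\sqrt{N_j}\,e^{-\ii\vartheta_j}\big],\qquad j\ge j_0 .
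\end{equation}
The factor in front of $N_j^0$ is very close to $1$. Its purpose is to satisfy the third balance law. The functions $\sqrt{N_j}$ are of Gevrey class $3/2$.

We put $X_j$ into the component of $Z''\in\C^6$ with index $j$ modulo $6$. The modes $X_j$ and $X_{j+6}$ are never present at the same time. For $\sigma\le j_0-\frac23$ only $X_{j_0},\dots,X_{j_0+4}$ are present, and they are free eigenmodes.

We add two auxiliary components. They are free eigenmodes with wave numbers $k'=k_{j_0}$ and $k''=\frac{3\pi}2x_{j_0}+O(1/x_{j_0})$, and with amplitudes $\ep/k'$ and $\ep/k''$ at $r=1$. Note that $k''^2-9k'^2=O(1)$.

For $t\le-1$, we replace each of these seven eigenmodes by the function $X$ of Proposition \ref{load}(2), with $\kappa\le\kappa_0$. Each uses its own three components $(U,W,S)$. With the timer this gives $6+2+21+3=32$ components. By Proposition \ref{load}, a sum of $23$ negligible potentials removes all residuals except the residual $F$ of the modes \eqref{modes}. We must solve $L_Z\psi=-F$.

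\medskip
\noindent\emph{Step 2: The tracks.} For $\ell\ge j_0-1$, \emph{stage $\ell$} is the time interval on which $s=\sigma-\ell\in[-\frac13,\frac43]$. Write $k=k_\ell$ and $y=kr$. A quantity is $O^*(k^{-a})$ if its derivatives of each order $l$ in $(y,t)$ are bounded by $C_l\ell^{C_l}k^{-a}$. The following lemma is proved in Appendix \ref{app}.

\begin{lem}\label{est}
Let $X_j=e^{-\ii\vartheta_j}f_j$ be present in stage $\ell$. With $t$ as the slow variable,
\begin{gather*}
f_j=\pm2k_j\sqrt{N_j}\,\sinc(k_jr)+(1+kr)^{-1}O^*(k^{-1/2}),\qquad e^{\ii\vartheta_j}F_j=O^*(k^{3/2}),\\
M_j=N_j+O^*(k^{-7/2}),\qquad E_j=\tilde\om_jN_j+O^*(k^{-3/2}),\qquad D_j=\tfrac1{12}\ddot N_j+O^*(k^{-7/2}).
\end{gather*}
\end{lem}

For $\ell\ge j_0$, the track of stage $\ell$ consists of the modes $X_\ell,\dots,X_{\ell+5}$ and the clock $S$. We take $q=3$, $\theta=(\om_\ell,\om_{\ell+1},\om_{\ell+2})t$, and the weights $\w_j$ of \eqref{action}. Constant phases are absorbed into the $f_j$.

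For $\ell=j_0-1$, the track consists of $X_{j_0},\dots,X_{j_0+4}$, the two auxiliary modes and $S$. We take $q=6$, with the angles $\vartheta_{j_0},\dots,\vartheta_{j_0+4}$ and $k'^2t$. The auxiliary modes have weights $1$ and $9$ in the last angle. The remaining phase $e^{-\ii(k''^2-9k'^2)t}$ is treated as a function of $s$.

In both cases we use the variables $(y,\theta,s)$, divide $T$ and all forces by $k^2$, and replace the clock coordinate by $\ell^2(S-c(-1/\ell))/(\ep\kappa_0)$. Since $\alpha^5<22$, the residuals $F_j$ are supported in $y\in I'$.

As $j_0\to\infty$, these tracks approach, uniformly in $\ell$, a compact set of tracks of the form in Lemma \ref{adm}. Indeed, the clock tends to $s$ by \eqref{clock}, and Lemmas \ref{numbers} and \ref{est} give the limits of the modes. For $\ell\ge j_0$ the modes $\ell+1,\dots,\ell+4$ do not vanish. They have $\xi=\alpha,\dots,\alpha^4$, their weights generate $\Z^3$, and \eqref{pisot} supplies the required relation. For $\ell=j_0-1$ no mode vanishes, and the auxiliary pair, with $\xi=\alpha$ and $3\alpha$, supplies the relation. So Proposition \ref{solve} applies to all stages with uniform constants.

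\medskip
\noindent\emph{Step 3: The potentials.} In each stage the vector $\mathbf n=\sum_j\w_jN_j^0$ is constant, by \eqref{action} or trivially, and $\om\cdot\mathbf n=\ep^2$. Apply Lemma \ref{flat} to the modes $X_j$, in the original variables and with $v=1$. It shows that $-F$ is balanced by
\[P=\sum\w_jP_j,\quad P_j=M_j-N_j^0,\qquad Q=\ep^2-\sum E_j,\qquad R=2\Big(\ep^2-\sum\tilde\om_jN_j\Big)-\sum D_j .\]
By \eqref{modes} we have $N_j-N_j^0=O^*(k^{-4})$ and $2(\ep^2-\sum\tilde\om_jN_j)=\frac1{12}\sum\ddot N_j^0$. So Lemma \ref{est} gives
\[P_j,\ R=O^*(k^{-7/2}),\qquad Q=O^*(k^{-3/2}).\]
Passing to the variables of Step 2 preserves \eqref{bal}, and multiplies $F,P,Q,R$ by $k^{-2},k^3,k,k^3\sigma^{-2}$ respectively. \emph{All four then become $O^*(k^{-1/2})$.} They vanish for $\sigma\le j_0-\frac23$.

Let $\eta_\ell=\eta(\sigma-\ell)$, where $\eta$ is smooth, is supported in $[-\frac14,\frac54]$, equals $1$ on $[\frac14,\frac34]$, and has integer translates summing to $1$. Only stages $\ell-1$ and $\ell$ overlap in $|\sigma-\ell|\le\frac14$. For $\ell\ge j_0$, exactly five modes are present there, with constant amplitudes and frequencies.

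Give each of these five modes its own angle $\theta_j$. Together with the clock they form an immersed track. By Lemma \ref{counter} it carries a force $K_\ell$, supported in the overlap, whose moments in the original variables are
\[\M_{\theta_j}=\dot\eta_\ell P_j,\qquad\M_s=-\dot\eta_\ell\Big(\sum\om_jP_j+Q\Big),\qquad\M_y=0 .\]
We apply that lemma in the rescaled variables, where it gives $K_\ell=O^*(k^{-1/2})$, and we choose $\phi_0$ supported in $[\frac1{100},\frac1{50}]$. Then $K_\ell$ is a force on both adjacent tracks, whose scales are comparable. Put $K_{j_0-1}=0$ and
\[G_\ell=-\eta_\ell F+K_\ell-K_{\ell+1}.\]
Then $\sum_\ell G_\ell=-F$. Since $\dot\eta_\ell=-\dot\eta_{\ell+1}$ on the right overlap, $G_\ell$ is balanced by $(\eta_\ell P,\eta_\ell Q,\eta_\ell R)$.

Proposition \ref{solve}, with a small fixed $\rho$, gives $\psi_\ell$ with $L_Z\psi_\ell=G_\ell$ on the track of stage $\ell$. Undoing the rescaling of the clock costs only powers of $\ell$. Hence
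\begin{equation}\label{sum}
\|\psi_\ell\|_{C^l}\le C_l\,\ell^{C_l}k_\ell^{-1/2}\quad\text{for every }l .
\end{equation}

\medskip
\noindent\emph{Step 4: There are no other visits.} We claim that if $Z(r,t)\in\operatorname{supp}\psi_\ell$, then $\sigma-\ell\in[-0.3,1.3]$ and $k_\ell r\in I$. It follows that $L_Z\psi_\ell=G_\ell$ holds at every $(r,t)$.

On the support, the clock coordinate is within $(C\rho+o(1))\ell^{-2}$ of $c(t')$, for some $t'$ with $\sigma(t')-\ell\in[-\frac14,\frac54]$. For $t\le-1/\kappa_0$ we have $|S|<\ep/2$ on the whole ball. So $t>-1/\kappa_0$, and the excitation is over.

On the support, the component with index $\ell+2$ has modulus bounded below. At time $t$ this component is zero or contains one mode $X_j$, with $k_j\ge c\,\alpha^{\max(\sigma,j_0)}$, and $|X_j|\le C(1+k_jr)^{-1}$. Hence $r\le C/k_j$. By \eqref{clock},
\[|t-t'|\le C\alpha^{-2\max(\sigma,j_0)}+(C\rho+o(1))\ell^{-2}.\]
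If $\sigma-\ell\notin[-0.3,1.3]$, then $|t-t'|\ge c\ell^{-2}$ and $|t-t'|\ge c\max(\sigma,j_0)^{-2}$. This is impossible for small $\rho$ and large $j_0$.

So $t$ lies in stage $\ell$, and $\sigma(t)-\sigma(t')=O(\rho)+o(1)$. Comparing the moduli of $X_{\ell+2}$ by Lemma \ref{est}, we find
\[|\sinc(\alpha^2y)|=\sinc(\alpha^2y')+O(\rho)+o(1)\quad\text{for some }y'\in I' .\]
The function $\sinc$ is strictly decreasing on $[0,1]$, and $|\sinc|$ is smaller afterwards. Hence $y\in I$, and the claim is proved.

\medskip
\noindent\emph{Step 5: Conclusion.} Since $k_\ell$ grows geometrically, \eqref{sum} shows that $\sum_\ell\psi_\ell$ converges in $C^\infty$, and that it is negligible for large $j_0$. We fix such a $j_0$, and only then choose the seven rates $\kappa$. Let $\psi$ be the sum of all the potentials. By linearity, $Z$ solves \eqref{lin}.

Every component is bounded by an absolute multiple of $\ep$. For large $-t$ only the low components \eqref{UWS} are present, with constant $A_W$ and with profiles in a fixed bounded subset of $C^\infty$. This gives (a). The components outside $Z''$ are smooth up to $t=0$. Finally $\sum M_j\to0$ and $\sum E_j=\ep^2-Q\to\ep^2$, which gives (b). \qed

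\section{Proof of the main results and uniqueness}\label{s6}
\begin{proof}[Proof of Theorem \ref{thm1}]
\emph{Step 1: The metric.} Near $p$ take holomorphic coordinates in which $h_0$ has potential $|z|^2$. Choose disjoint balls $B(p_m,r_m)$ converging to $p$. Choose cut-offs $\chi_m$ supported in them and equal to $1$ on $B(p_m,\frac34r_m)$.

Apply Proposition \ref{main} with $\ep=r_m/(2C_0)$, extending $Z$ by zero and $\psi$ trivially in the remaining coordinates. Call the results $Z_m$ and $\psi_m$. We choose $L=L_m\to\infty$, and then $\delta=\delta_m$ so small that $\sum_m\chi_m\psi_m(\cdot-p_m)$ converges in $C^\infty$ and is as small as required. Let $h$ be obtained by adding this sum to the potential.

The range of $p_m+Z_m$ lies in the interior of $\{\chi_m=1\}$, so this map is a Schr\"odinger flow for $h$. Put $u_m(t)=p_m+Z_m(t-T_m)$ with $T_m$ large. Then (a) gives (1), and (b) gives (3). Statement (2) follows from (b) and the inequality $\|Z''\|_{H^1}\le C\|Z''\|_{L^2}^{1-1/s}\|Z''\|_{H^s}^{1/s}$.

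\medskip
\noindent\emph{Step 2: Uniqueness.} One can adapt the argument of \cite[Section 5]{CW}. We give instead a standard relative energy argument. Write the equation in the chart as $Z_t=\mathcal X(Z)$. Let $Z$ be our smooth solution, and let $Z+w$ be an $L^\infty H^3$ solution with $w=0$ at some time. For a short time it stays in the chart. Put
\[\mathcal R=\E(Z+w)-\E(Z)-d\E(Z)w\ge c\|\nabla w\|_{L^2}^2-C\|w\|_{L^2}^2 .\]
The identity $d\E(Z)\mathcal X(Z)=0$ holds for all maps satisfying the Neumann condition. Differentiate it in the direction $w$, and use the conservation of both energies. This gives
\[\frac{d\mathcal R}{dt}=-d\E(Z)\big[\mathcal X(Z+w)-\mathcal X(Z)-d\mathcal X(Z)w\big].\]
Since $\mathcal X$ is semilinear, the bracket is pointwise $O(|w|^2+|\nabla w|^2)$, while $d\E(Z)$ is integration against a bounded function. Also $\frac d{dt}\|w\|_{L^2}^2\le C\|w\|_{H^1}^2$. Gronwall's inequality for $\mathcal R+C'\|w\|_{L^2}^2$ gives $w=0$ for a short time, and hence on $[0,T_m)$.
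\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In suitable coordinates a K\"ahler potential is $|z|^2+O(|z|^4)$. Cutting off the error on a ball of radius $\epsilon$ changes the metric by $O(\epsilon)$ in $C^1$, and makes it flat near the origin. Now apply Theorem \ref{thm1}.
\end{proof}

\appendix
\section{Estimates of the high modes}\label{app}
We prove Lemma \ref{est}. We drop the index $j$ and write $k=k_j$, which is comparable to $k_\ell$. We also write $\ld_*=k^2$, $\om=\tilde\om_j(t)$ and $A=2\sqrt{N_j}=O^*(k^{-1})$. Integrals are against $r^2dr$. Use the norms
\[\|f\|_l=\max_{l'\le l}\sup_r\,(1+kr)k^{-1-l'}|\p_r^{l'}f|,\]
and note that $\int|f|^2\le\|f\|_0^2$.

\medskip
\noindent\emph{Step 1: Expansion.} Let $\Psi=k^{-2}(\ld+\Delta)\Phi$, and take $\xi=\sqrt\ld$ with $\re\xi\ge0$. The definition of $\Phi$ gives
\[\|\Phi\|_l+\|\Psi\|_l\le C_le^{2|\xi-k|},\qquad|\xi-k|\le\min\big(|\ld-\ld_*|/k,\ |\ld-\ld_*|^{1/2}\big).\]
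Cauchy's estimate on the circle of radius $p\max(k,p)$ about $\om$ yields, for $p\ge1$,
\begin{equation}\label{cauchy}
\frac1{p!}\big(\|\p_\ld^p\Phi(\om)\|_l+\|\p_\ld^p\Psi(\om)\|_l\big)\le C_l\Big(\frac C{p\max(k,p)}\Big)^p .
\end{equation}
At time $t$, expand \eqref{series} about $\om(t)$. This gives $f=\sum_p\frac1{p!}\p_\ld^p\Phi(\om)B_p$, where
\[B_p=(\ii\p_\tau)^p\Big[A(t+\tau)e^{-\ii(\vartheta(t+\tau)-\vartheta(t)-\om(t)\tau)}\Big]_{\tau=0},\qquad B_0=A,\quad B_1=\ii\dot A .\]
The exponent vanishes to second order at $\tau=0$. So $B_p$ is a polynomial of degree at most $p/2$ in the derivatives of $\om$. The functions $kA$ and $k^{-1/2}(\om-\ld_*)$ are bounded in the Gevrey class $3/2$ on the time scale $\ell^{-2}$. By the Fa\`a di Bruno formula,
\[|\p_t^lB_p|\le k^{-1+p/4}(C\ell^2)^{p+l+1}(p+l)!^{3/2}.\]
By \eqref{cauchy}, the $p$-th term of the series and its time derivatives are therefore bounded by
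\[C_l\ell^{C_l}k^{-1}\Big(\frac{C\ell^2k^{1/4}p^{1/2}}{\max(k,p)}\Big)^p .\]
For $2\le p\le6$ this is $O^*(k^{-5/2})$. The terms with $p\ge7$ are dominated by a geometric series with ratio $C\ell^2k^{-1/4}$. Hence, in the norms $\|\cdot\|_l$,
\begin{equation}\label{exp}
f=A\Phi(\om)+\ii\dot A\,\p_\ld\Phi(\om)+O^*(k^{-5/2}).
\end{equation}
The same expansion holds for $k^{-2}e^{\ii\vartheta}F$, with $\Psi$ in place of $\Phi$. We have $\om-\ld_*=O^*(k^{1/2})$, $\Psi(\ld_*)=0$ and $\Phi(\ld_*)=\pm\sqrt{1+k^2}\sinc(kr)$. The first two estimates of the lemma follow.

\medskip
\noindent\emph{Step 2: Integrals.} For $b=0,2$ put $m_b(\ld)=\int r^b\Phi(r,\ld)^2-\frac1{2(b+1)}$. Let $\ld$ be complex with $|\ld-\ld_*|\le k$. For $r\ge1/k$,
\[r^2\Phi^2=\tfrac12+\tfrac12\cos2\xi(1-r)+O(1/k),\]
and $r^2\Phi^2$ is bounded for smaller $r$. So $m_b=O(1/k)$ on this disc.

At $\ld_*$ we have $r^2\Phi^2=\sin^2(kr)/\sin^2k$ and $\cos k=O(1/k)$. An integration by parts gives $m_b(\ld_*)=O(k^{-2})$. By Cauchy's estimate, $m_b(\om)=O^*(k^{-3/2})$ and $m_0'(\om)=O^*(k^{-2})$.

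The first two terms in \eqref{exp} are real and imaginary respectively. Therefore
\begin{equation}\label{mass}
\tfrac12\int r^b|f|^2=\frac N{b+1}+O^*(k^{-7/2}),
\end{equation}
and
\[\int\im(\bar ff_t)=\tfrac12(A\ddot A-\dot A^2)m_0'(\om)+O^*(k^{-7/2})=O^*(k^{-7/2}).\]
The case $b=0$ is the estimate for $M$.

The residual is $O^*(k^{3/2})$ and is supported in $r\le1/k$. The Neumann condition gives
\begin{gather*}
E=\om M-\tfrac12\int\im(\bar ff_t)-\tfrac12\int\re(\bar XF)=\om N+O^*(k^{-3/2}),\\
\frac d{dt}\,\tfrac12\int r^2|f|^2=2\int r\im(\bar ff_r)+\int r^2\im(\bar XF)=2\int r\im(\bar ff_r)+O^*(k^{-7/2}).
\end{gather*}
The last identity and \eqref{mass} with $b=2$ give $D=\frac1{12}\ddot N+O^*(k^{-7/2})$. \qed

\end{document}
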